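# Edge Removal Beats the Price of Anarchy in Bottleneck Routing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-atomic bottleneck routing games with linear latencies, the price of anarchy on networks with $n$ vertices and $m$ edges is $\Theta(n)$. We show that edge removal can always reduce it to $O(\min\{\sqrt m,\sqrt{n\log n}\})$, and that the edges to remove can be found in polynomial time. We also raise the inapproximability of the network design problem from $n^{0.121-\varepsilon}$ to $m^{0.31}$. The gap problem is $\Sigma_2^p$-hard even on acyclic networks, and recognizing paradox-ridden instances is $\Sigma_2^p$-complete. We identify the threshold for estimating the optimal design cost with an extremal function of flow networks. Finally, we prove tight $n^{1-\varepsilon}$ hardness for evaluating a given design and for network design with two commodities.

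## 1. Introduction

### The problem

Let $G$ be a directed multigraph with $n$ vertices, $m$ edges, a source $s$, and a sink $t\ne s$ reachable from $s$. A *flow* $g$ assigns nonnegative weights to simple $s$–$t$ paths. We write $|g|$ for its value, $g_e$ for the load of edge $e$, and $g(A)=\sum_{e\in A}g_e$.

Each edge has a continuous nondecreasing latency function $c_e:[0,\infty)\to[0,\infty)$. The cost of a path is the largest latency on it, and the cost of a flow is the largest latency of a used edge. A flow is a *Nash flow* if every used path has minimum cost.

Let $\mathrm{OPT}(r)$ be the minimum cost of a flow of value $r$ in $G$. A *subnetwork* $H$ is obtained by deleting edges. Let $W(H,r)$ be the worst cost of a Nash flow of value $r$ in $H$, or $\infty$ if $H$ has no $s$–$t$ path. The *network design problem* asks for a subnetwork attaining
$$W^*(r)=\min_H W(H,r).$$
The instance is *paradox-ridden* if $W^*=\mathrm{OPT}$. Latencies are *linear* if $c_e(x)=x/u_e$ with $u_e>0$.

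### Previous results

For linear latencies, the price of anarchy $W(G)/\mathrm{OPT}$ can be $\Omega(n)$ [CDR], and it is easily seen to be $O(n)$. Keeping every edge is therefore an $O(n)$-approximation.

Fotakis, Kaporis, Lianeas and Spirakis [FKLS] proved that it is NP-hard to recognize paradox-ridden instances, and NP-hard to approximate network design within $O(n^{0.121-\varepsilon})$. Their reductions rely on directed cycles. They also gave an additive approximation for networks with few paths, under an assumption on the best subnetwork. They noted that they did not know how to compute $W(H,r)$ efficiently. NP-hardness of computing it exactly follows from a result of Cenciarelli, Gorla and Salvo on minimum saturating flows [CGS].

To my knowledge, no polynomial-time $o(n)$-approximation was known. Nor was it known whether a subnetwork with $W(H)=o(n)\cdot\mathrm{OPT}$ always exists. Related models suggest a negative answer to the algorithmic question: when path costs are sums of latencies, keeping every edge gives the best possible approximation ratio unless P = NP [R, AE].

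### New results

Put
$$R=\min\{m,\ n\lceil\log_2 n\rceil\},\qquad \rho=2\big\lceil\sqrt{2R}\,\big\rceil .$$

**Theorem 1.** Given $G$ and a flow $o$ of value $r>0$, a deterministic polynomial-time algorithm finds a subnetwork $H$ such that, for all latency functions and all $r'>0$,
$$W(H,r')\le \max_{e:\,o_e>0}c_e\!\left(\rho\,o_e\,r'/r\right).$$
If $o$ is optimal, this gives:

- $W(H,r/\rho)\le \mathrm{OPT}(r)$ for arbitrary latencies;
- $W(H,r)\le\rho\cdot\mathrm{OPT}(r)$ for concave latencies;
- $W(H,r)\le\rho^d\cdot\mathrm{OPT}(r)$ for polynomials of degree at most $d$ with nonnegative coefficients.

In particular, network design with linear or affine latencies has a polynomial-time $O(\min\{\sqrt m,\sqrt{n\log n}\})$-approximation.

The remaining theorems concern linear latencies.

**Theorem 2.** On acyclic networks with $m\ge n$, it is $\Sigma_2^p$-hard to distinguish $W^*=\mathrm{OPT}$ from $W^*>m^{0.31}\,\mathrm{OPT}$. Recognizing paradox-ridden instances is $\Sigma_2^p$-complete. Unless P = NP, no polynomial-time algorithm finds an $m^{0.31}$-approximate subnetwork.

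Let $\Gamma(x)$ be the supremum of $W^*/\mathrm{OPT}$ over linear instances with at most $x$ edges. To *estimate* a quantity $Q$ within a factor $\alpha$ means to output a number in $[Q/\alpha,Q]$. One maximum-flow computation gives $\mathrm{OPT}$, and so estimates $W^*$ within $\Gamma(m)$. This is essentially optimal.

**Theorem 3.** We have $\Omega(m^{0.31})\le\Gamma(m)\le O(\sqrt m)$. Fix $\varepsilon\in(0,1)$. Unless NP ⊆ P/poly, no polynomial-time algorithm estimates $W^*$, or approximates the best subnetwork, within a factor smaller than $\Gamma(m^{1-\varepsilon})/3$.

Two neighbouring problems admit no analogue of Theorem 1.

**Theorem 4.** Each of the following can be done within a factor $n$ in polynomial time, and is NP-hard within a factor $n^{1-\varepsilon}$ for every fixed $\varepsilon\in(0,1)$:

1. estimating the worst equilibrium cost $W(G,r)$, even on acyclic networks;
2. network design with two source–sink pairs.

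I do not determine the growth rate of $\Gamma$. A gap between the exponents $0.31$ and $1/2$ remains.

## 2. The algorithm

For a vertex set $S$, let $\delta^+(S)$ and $\delta^-(S)$ be the sets of edges leaving and entering $S$. If $s\in S$ and $t\notin S$, every flow satisfies
$$|g|=g(\delta^+(S))-g(\delta^-(S)). \tag{1}$$

A bad equilibrium congests a whole cut with little traffic by crossing it many times. The next lemma prevents this for all cuts at once.

**Lemma 5.** Given a flow $o$ of value $r$, one can find in polynomial time a subnetwork $H$ of its support that contains an $s$–$t$ path and has the following property. For every flow $g$ in $H$ with $|g|\le r/\rho$, and every $S$ with $s\in S$ and $t\notin S$, some edge $e$ of $H$ leaving $S$ has $g_e<o_e$.

The proof borrows three classical devices: the dyadic edge classes used in depth reduction [V], the counting of sparse cuts by connected components [BK], and zero–one edge lengths [GR].

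**Proof.** Cancel cycles in $o$ to obtain a flow $f$ of value $r$ with acyclic support and $f_e\le o_e$ for all $e$. Discard the edges outside this support.

*Edge classes.* Number the vertices $0,\dots,n-1$ in topological order, and write the numbers with $h=\lceil\log_2n\rceil$ bits. Let $V_\pi$ be the set of vertices whose number starts with the string $\pi$. For $|\pi|<h$, let $E_\pi$ be the set of edges from $V_{\pi0}$ to $V_{\pi1}$.

The sets $E_\pi$ partition the edges, and $\sum_{|\pi|<h}|V_\pi|=nh$. Every vertex of $V_{\pi0}$ precedes every vertex of $V_{\pi1}$, so a path contains at most one edge of $E_\pi$. Thus every flow $g$ satisfies
$$g(E_\pi)\le |g|. \tag{2}$$

*The procedure.* Let $L=\lceil\sqrt{2R}\rceil$ and $\tau=r/(2L)=r/\rho$. We maintain the flow $f$ and a set $M$ of marked edges, initially empty. An edge is *live* if $f_e>0$. Let $J_\pi$ be the undirected multigraph on $V_\pi$ formed by the live unmarked edges of $E_\pi$, weighted by the current $f$.

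Apply the following rules, in any order, until neither applies.

> **Mark.** If some $J_\pi$ has a cut of weight in $(0,2\tau]$, mark all edges of that cut.
>
> **Drain.** If some $s$–$t$ path $P$ of live edges contains at least $L$ marked edges, subtract $\min_{e\in P}f_e$ from $f$ along $P$.

Output the subnetwork $H$ of live edges.

*Running time.* No edge ever enters a graph $J_\pi$. Each Mark step marks a new edge and increases the number of components of some $J_\pi$. There are therefore at most $\min\{m,nh\}=R$ Mark steps. Each Drain step kills an edge, so there are at most $m$ of them.

Mark is tested by computing a global minimum cut in each nontrivial component of each $J_\pi$. Drain is tested by a longest-path computation in an acyclic graph. Flow values change only by subtraction, so their bit length stays polynomial.

*Half of the flow survives.* The quantity $f(M)$ starts at zero and stays nonnegative. A Mark step raises it by at most $2\tau$. Draining an amount $\Delta$ lowers it by at least $L\Delta$. The total amount drained is thus at most $2\tau R/L\le \tau L=r/2$. At termination,
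$$|f|\ge r/2=L\tau. \tag{3}$$
In particular, $H$ contains an $s$–$t$ path.

*The cut property.* Work in $H$, with the final $f$ and $M$. Suppose that $|g|\le\tau$ and that $g_e\ge o_e\ge f_e$ for all $e\in\delta^+(S)$.

Since Drain does not apply, every $s$–$t$ path has at most $L-1$ marked edges. By (3),
$$f(\delta^+(S)\cap M)\le g(M)\le(L-1)\tau<|f|.$$
Applying (1) to $f$ now gives
$$f(\delta^+(S)\setminus M)>f(\delta^-(S))\ge f(\delta^-(S)\setminus M).$$
Hence some class $E_\pi$ satisfies
$$f\big((\delta^+(S)\cap E_\pi)\setminus M\big)>f\big((\delta^-(S)\cap E_\pi)\setminus M\big).$$
The left side is at most $g(E_\pi)\le\tau$, by (2). The sum of the two sides is the weight of the cut defined by $S\cap V_\pi$ in $J_\pi$. This weight lies in $(0,2\tau]$, so Mark applies, a contradiction. ∎

**Proof of Theorem 1.** Take $H$ from Lemma 5. Let $g$ be a Nash flow in $H$ of value $r'$ and cost $B$. Every $s$–$t$ path of $H$ has an edge of latency at least $B$. So the set $S$ of vertices reachable from $s$ along edges of latency below $B$ does not contain $t$.

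Apply the lemma to $g$ scaled to value $r/\rho$. It gives an edge $e$ leaving $S$ with $g_e<\rho\,o_e r'/r$. Then
$$B\le c_e(g_e)\le c_e(\rho\,o_er'/r).$$

The first consequence is the case $r'=r/\rho$. The other two follow with $r'=r$ from $c(\rho x)\le\rho c(x)$ and $c(\rho x)\le\rho^dc(x)$, respectively.

For affine latencies an optimal flow is computable in polynomial time. Try each possible value of the largest constant term on a used edge, discard the edges with larger constant terms, and solve a linear program. ∎

**Remark.** The bound with $r'=r$ also holds for pure equilibria of $r$ unit-weight unsplittable players, when $o$ is integral. At an equilibrium of cost $B$, every path has an edge with $c_e(g_e+1)\ge B$. The lemma gives such an edge with $g_e<\rho o_e$, and integrality gives $g_e+1\le\rho o_e$.

## 3. Blocking flows

From now on $c_e(x)=x/u_e$, and we treat $u_e$ as a capacity. A flow $g$ with $g_e\le u_e$ for all $e$ is *blocking* if every $s$–$t$ path contains a saturated edge.

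Let $F(G)$ be the maximum flow value, $\beta(G)$ the minimum value of a blocking flow, and $\beta^*(G)=\max_H\beta(H)$. These definitions also make sense with zero capacities. If there is no $s$–$t$ path, then $F=\beta=0$.

A flow $g$ of cost $B>0$ is a Nash flow exactly when $g/B$ is blocking. Consequently
$$\mathrm{OPT}(r)=\frac r{F(G)},\qquad W(H,r)=\frac r{\beta(H)},\qquad W^*(r)=\frac r{\beta^*(G)}. \tag{4}$$

Let $\operatorname{ex}(v)$ be the capacity leaving $v$ minus the capacity entering $v$. For a blocking flow $g$, let $S$ be the set reachable from $s$ along unsaturated edges. Then $t\notin S$, and (1) gives
$$|g|\ge u(\delta^+(S))-u(\delta^-(S))=\sum_{v\in S}\operatorname{ex}(v). \tag{5}$$

In the acyclic networks constructed below, no edge enters the source or leaves the sink. Call such a network *balanced* if $\operatorname{ex}(v)=0$ for all $v\ne s,t$. By (5), a balanced network has $\beta=F=\operatorname{ex}(s)$.

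**Lemma 6.** Let $G'$ be obtained from an acyclic network $G$ by replacing each edge $e$ with an acyclic two-terminal network $N_e$.

(a) $F(G')$ equals the maximum flow value of $G$ with capacities $F(N_e)$.

(b) $\beta(G')$ is at most the minimum blocking value of $G$ with capacities $\beta(N_e)$.

(c) Equality holds in (b) if $\beta(N_e)=F(N_e)$ for every $e$.

**Proof.** A flow in $G'$ amounts to a flow $g$ in $G$ together with a flow of value $g_e$ in each $N_e$. This gives (a).

For (b), take a blocking flow $g$ in $G$. In each $N_e$, use a minimum blocking flow scaled down to value $g_e$. If $g$ saturates $e$, then $N_e$ is blocked. The resulting flow therefore blocks $G'$.

For (c), a blocking flow in $G'$ induces a flow $g$ in $G$ with $g_e\le F(N_e)=\beta(N_e)$. If $g_e<\beta(N_e)$, then $N_e$ has an unsaturated path between its terminals. This cannot hold for every edge of an $s$–$t$ path, so $g$ is blocking. ∎

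## 4. Proof of Theorem 2

We first obtain an inverse-polynomial gap and then amplify it. The idea of amplifying by substituting hard instances for edges is due to [FKLS]. Our amplifier has only five edges and needs no disjoint-paths gadget.

### 4.1 The base reduction

For a CNF formula $\phi(x,y)$, call an assignment $x$ *winning* if $\phi(x,\cdot)$ is unsatisfiable. Deciding whether a winning assignment exists is $\Sigma_2^p$-complete [S].

Assume that no clause is empty and that $y=(y_1,\dots,y_q)$ with $q\ge1$. For each $j$, add two *auxiliary* copies of the clause $(y_j\vee\bar y_j)$. Let $\kappa$ be the resulting number of clauses, and let $d(\ell)$ be the number of clauses containing the literal $\ell$. Set
$$\omega(x_i)=0,\qquad \omega(\bar x_i)=q+1,\qquad \omega(y_j)=\omega(\bar y_j)=1,$$
$$A=\kappa+1+\sum_\ell\omega(\ell),\qquad U=A\sum_\ell(d(\ell)+1),\qquad K=U-\kappa+q+1.$$
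All these integers are polynomially bounded.

The acyclic network $G_\phi$ has terminals $s,t$, a vertex for each literal and each clause, and the following edges.

| Edge | Capacity |
|---|---|
| $s\to\ell$ | $A(d(\ell)+1)$ |
| $\ell\to C$, for $\ell\in C$ | $A$ |
| $\ell\to t$ | $A+\omega(\ell)$ |
| $C\to t$ | $A\lvert C\rvert-1$ |
| $x_i\to\bar x_i$ (the *switch* of $x_i$) | $q+1$ |

A subnetwork *encodes* the assignment in which $x_i$ is true exactly when its switch is absent. It is *full* if it contains all non-switch edges. In a full subnetwork, the value of $\operatorname{ex}$ is:

- $U$ at $s$, and $-1$ at each clause;
- $1$ at each $y$-literal;
- $0$ at each true $x$-literal, and $q+1$ at each false $x$-literal.

**Lemma 7.**

(i) $F(G_\phi)\ge K$.

(ii) A full subnetwork encoding a winning assignment has $\beta\ge K$.

(iii) Every subnetwork encoding a non-winning assignment has $\beta\le K-1$.

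**Proof.** Given a choice $\sigma(C)\in C$ for every clause, define the *clause loads* as follows. Put $A-1$ on $\sigma(C)\to C$, put $A$ on every other edge entering $C$, and saturate $C\to t$.

(i) Choose $\sigma$ so that every $y$-literal is chosen by an auxiliary clause. Use the clause loads and leave the switches empty. On $\ell\to t$, put $A$ for each $x$-literal and $A+1$ for each $y$-literal. Conservation determines feasible loads on the edges $s\to\ell$. The value is $U-\kappa+2q\ge K$.

(ii) Suppose a blocking flow has value below $K$, and let $S$ be as in (5). The right side of (5) is an integer, so it is at most $K-1$. Equivalently,
$$(q+1)\,\#\{\text{false $x$-literals in }S\}+\#\{y\text{-literals in }S\}+\#\{\text{clauses outside }S\}\le q.$$
By the definition of $S$, every clause in $S$ has a literal in $S$. So for each $j$, the literals and auxiliary clauses of $y_j$ contribute at least $1$ to the left side. They contribute exactly $1$ only if exactly one of $y_j,\bar y_j$ lies in $S$.

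It follows that the $y$-literals in $S$ form an assignment, that $S$ contains no false $x$-literal, and that every original clause lies in $S$. This assignment satisfies $\phi(x,\cdot)$, a contradiction.

(iii) Suppose first that a non-switch edge is missing. Its capacity is at least $A-1$, and it leaves one of the sets $\{s\}$, $\{s\}\cup\{\text{literals}\}$, $V\setminus\{t\}$. Each of these three cuts has capacity at most $U+\sum_\ell\omega(\ell)$ in $G_\phi$. The subnetwork thus has $\beta\le F\le U-\kappa\le K-1$.

Now suppose the subnetwork is full. Choose $y$ with $\phi(x,y)$ true, and let each $\sigma(C)$ be a true literal. Use the clause loads and saturate all switches that are present. Complete the flow as follows.

- If $\ell$ is true, saturate $\ell\to t$. Conservation puts $u_{s\ell}+\operatorname{ex}(\ell)-|\sigma^{-1}(\ell)|$ on $s\to\ell$. This is nonnegative. It is at most $u_{s\ell}$, because a true $x$-literal has $\operatorname{ex}=0$ and a true $y$-literal is chosen by its auxiliary clauses.
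- If $\ell$ is false, saturate $s\to\ell$. Conservation puts $u_{\ell t}-\operatorname{ex}(\ell)$ on $\ell\to t$. This is feasible because $0\le\operatorname{ex}(\ell)\le A$.

Let $S$ consist of $s$, the true literals and all clauses. Every edge between $S$ and its complement, in either direction, is saturated. The flow is therefore blocking, and its value is $\sum_{v\in S}\operatorname{ex}(v)=U+q-\kappa=K-1$. ∎

Add a new source joined to $s$ by an edge of capacity $K$, and divide all capacities by $K$. Call the result $N_\phi$.

### 4.2 Amplification

A *$(\lambda,\mu)$-gadget* is an acyclic network $N$, made of scaled copies of $N_\phi$ and additional edges, with three properties.

- **(G1)** $F(N)=\lambda$.
- **(G2)** If $x$ is winning, then $\beta(N[x])=\lambda$. Here $N[x]$ is obtained by deleting, in every copy, the switches of the variables true in $x$.
- **(G3)** Every subnetwork in which no copy encodes a winning assignment has $\beta\le\mu$.

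A feasible flow blocks a subnetwork of $N_\phi$ containing the new edge exactly when it saturates that edge or blocks the remainder. By Lemma 7, $N_\phi$ is therefore a $(1,1-1/K)$-gadget. Multiplying the capacities of a $(\lambda,\mu)$-gadget $N$ by $c>0$ gives a $(c\lambda,c\mu)$-gadget, denoted $cN$.

Let $X$ be a $(\lambda_1,\mu_1)$-gadget and $Y$ a $(\lambda_2,\mu_2)$-gadget, with $\lambda_1>\lambda_2$. Define $X\diamond Y$ on the Braess graph with vertices $s,v,w,t$:

- place copies of $X$ from $s$ to $v$ and from $w$ to $t$;
- place copies of $Y$ from $s$ to $w$ and from $v$ to $t$;
- add one ordinary edge $v\to w$ of capacity $z=\lambda_1-\lambda_2$.

**Lemma 8.** $X\diamond Y$ is a $\big(\lambda_1+\lambda_2,\ \max\{2\mu_2,\ \mu_1,\ 2\mu_1-z\}\big)$-gadget.

**Proof.** The five-edge network with capacities $\lambda_1,\lambda_2,z$ in the corresponding positions is balanced. So (G1) follows from Lemma 6(a). If $x$ is winning, then $X[x]$ and $Y[x]$ each have $\beta=F$, and (G2) follows from Lemma 6(c).

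For (G3), let $H$ be a subnetwork in which no copy encodes a winning assignment. Let $a,a'\le\mu_1$ be the values of $\beta$ on its parts $sv$ and $wt$. Let $b,b'\le\mu_2$ be those on $vt$ and $sw$. By Lemma 6(b), it suffices to block the small network with these capacities.

If $vw$ is absent, every flow has value at most $b+b'\le2\mu_2$.

If $vw$ is present, send $\theta=\min\{a,a',z\}$ along $svwt$. Then send $\min\{a-\theta,b\}$ along $svt$ and $\min\{a'-\theta,b'\}$ along $swt$. Each of the three paths now has a saturated edge. The value is at most
$$a+a'-\theta=\max\{a,\ a',\ a+a'-z\}\le\max\{\mu_1,\ 2\mu_1-z\}.\qquad∎$$

**A constant gap.** Suppose $N$ is a $(1,1-\delta)$-gadget with $\delta\le1/2$. By Lemma 8, $(\tfrac23N)\diamond(\tfrac13N)$ is a $(1,1-\tfrac43\delta)$-gadget.

Starting from $N_\phi$, after $O(\log K)$ such steps we have a $(1,1/2)$-gadget. One more step gives a $(1,1/3)$-gadget $N_0$. Each step multiplies the number of edges by at most five, so the number $m_0$ of edges of $N_0$ is polynomial in $|\phi|$.

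**A polynomial gap.** For rational $\lambda\ge1$, define
$$N(\lambda)=\begin{cases}\lambda N_0,&\lambda\le3,\\[2pt] N(\tfrac{11}{15}\lambda)\ \diamond\ \tfrac12N(\tfrac{8}{15}\lambda),&\lambda>3.\end{cases}$$
By induction, $N(\lambda)$ is a $(\lambda,1)$-gadget. Indeed, in the second case Lemma 8 applies with
$$\lambda_1=\tfrac{11}{15}\lambda,\qquad\lambda_2=\tfrac4{15}\lambda,\qquad\mu_1=1,\qquad\mu_2=\tfrac12,\qquad z=\tfrac7{15}\lambda>1.$$

For $\alpha=3.224$ we have
$$2(11/15)^\alpha+2(8/15)^\alpha<2(0.3680+0.1318)<1.$$
By induction, $N(\lambda)$ contains at most $\lambda^\alpha$ copies of $N_0$. It has fewer additional edges than copies, so its number of edges satisfies
$$m\le(m_0+1)\lambda^{3.224}. \tag{6}$$

### 4.3 Conclusion of the proof

Take $\lambda=(m_0+1)^{1000}$. The network $N(\lambda)$ is constructible in polynomial time. By (6), $m\le\lambda^{3.225}$, and so $m^{0.31}<\lambda$. Its underlying undirected graph is connected and is not a tree, so $m\ge n$.

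If a winning assignment exists, then $\beta^*=F=\lambda$. Otherwise $\beta^*\le1$ and $F=\lambda$. By (4), this proves the $\Sigma_2^p$-hardness claims.

For membership in $\Sigma_2^p$, an instance is paradox-ridden exactly when some $H$ has no blocking flow of value below $F(G)$. If such a flow exists, fix its set of saturated edges and minimize the value over feasible flows saturating that set. This linear program in path variables has at most $m$ constraints besides nonnegativity. A basic optimum uses at most $m$ paths and has polynomial bit length, so it is an efficiently checkable witness.

Finally, suppose an algorithm finds $m^{0.31}$-approximate subnetworks. Given a SAT instance $\psi(x)$, use the standard encoding of circuits to build a CNF formula $\phi(x,y)$ with $\exists y\,\phi(x,y)\iff\neg\psi(x)$. The winning assignments are exactly those satisfying $\psi$.

If one exists, the algorithm run on $N(\lambda)$ returns $H$ with $\beta(H)\ge\lambda/m^{0.31}>1$. By (G3), some copy of $N_\phi$ in $H$ encodes a satisfying assignment. Checking all copies decides SAT. ∎

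## 5. Proof of Theorem 3

The upper bound on $\Gamma$ follows from Theorem 1. The lower bound follows from (6), applied to one fixed formula with no winning assignment. It remains to turn an arbitrary network with large $F/\beta^*$ into a hard instance.

### Valves

As in [R, FKLS], we use the following NP-complete problem [FHW]. Given a digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are vertex-disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths.

For $0<z\le u$, the *valve* $T(u,z)$ has new terminals $p,p'$ and these edges:

- the edges of $D$, and new edges $p\to s_1$, $s_1\to t_2$ and $t_2\to p'$, all of capacity $u$;
- a *narrow edge* $t_1\to s_2$ of capacity $z$.

A simple $p$–$p'$ path through the narrow edge exists exactly when $D$ is a yes-instance.

Call a subnetwork of a valve *throttled* if it has a $p$–$p'$ path and every such path uses the narrow edge. This is checkable in polynomial time. For a no-instance, no subnetwork is throttled. For a yes-instance, the valve can be reduced to a single path of minimum capacity $z$.

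### Extremal networks have short descriptions

Fix an integer $k$. Take a network with at most $k$ edges, no isolated vertices, and $F/\beta^*\ge\frac23\Gamma(k)$. Scale it so that $F=1$. A maximum flow decomposes into at most $k$ paths, and keeping only the heaviest shows that $\beta^*\ge1/k$.

Lower all capacities above $2$ to $2$. This changes no feasible or blocking flow. Then round all capacities up to multiples of $k^{-2}$, which does not decrease $F$.

In any subnetwork, an old blocking flow can be augmented along unsaturated paths until it is blocking again. Every augmenting path uses a formerly saturated edge, so the value rises by at most $k\cdot k^{-2}$. Hence $\beta^*$ at most doubles.

We obtain a network $G_k$ with a description of length polynomial in $k$ and
$$F(G_k)/\beta^*(G_k)\ge\Gamma(k)/3.$$

### The reduction

Let a valve built from $D$ have $\nu$ edges. Put $C=\lceil1/\varepsilon\rceil$ and $k=\nu^C$, and take $G_k$ as advice. Compute an acyclic maximum flow $f$ of $G_k$. Form $G'$ by replacing every edge $e$ with $f_e>0$ by $T(u_e,f_e)$. The network $G'$ has $m\le\nu^{C+1}$ edges, so $m^{1-\varepsilon}\le k$.

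Suppose $D$ is a yes-instance. Delete the edges with $f_e=0$, and reduce each valve to a path through its narrow edge. The support of $f$, with capacities $f_e$, is balanced. By Lemma 6(c), the resulting subnetwork has $\beta=F(G_k)$.

Now let $H'$ be any subnetwork of $G'$ with no throttled valve. Let $H\subseteq G_k$ consist of the edges that can still be traversed in $H'$. Lift a minimum blocking flow of $H$ to $H'$, using in each valve one path that avoids the narrow edge.

The lifted flow is feasible. Whenever a replaced edge of $H$ is saturated, so is the entry edge of its valve. The lifted flow is therefore blocking, and
$$\beta(H')\le\beta(H)\le\beta^*(G_k).$$

Thus yes-instances and no-instances are separated by a factor of at least $\Gamma(k)/3\ge\Gamma(m^{1-\varepsilon})/3$. An estimate within a smaller factor decides $D$. So does a subnetwork within a smaller factor, since it contains a throttled valve exactly when $D$ is a yes-instance. ∎

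## 6. Proof of Theorem 4

With several commodities, each has its own source, sink and rate. In a Nash flow, each uses only minimum-cost paths between its own terminals. The cost of a flow is still the largest latency of a used edge, and a subnetwork must connect every pair.

**Upper bounds.** Let $g$ be a Nash flow of cost $B$, with any number of commodities. Let $Q$ be the set of edges of latency $B$, and let $d$ be the total rate of the commodities that use $Q$. Then
$$B\,u(Q)=g(Q)\le(n-1)d.$$
Every path available to one of these commodities meets $Q$, so $d\le\mathrm{OPT}\cdot u(Q)$. Hence $W(G)\le(n-1)\,\mathrm{OPT}$. For part 1 output $\mathrm{OPT}$, and for part 2 output $G$.

Both lower bounds use the familiar zigzag graph (compare [CDR, R]). For $k\ge2$, the graph $Z_k$ consists of $k$ *direct paths* $s\to a_i\to b_i\to t$ and the *connectors* $b_i\to a_{i+1}$ for $i<k$.

**Part 1.** Given a CNF formula $\phi(y)$, build the gadget $N_0$ of Section 4 with no $x$-variables. It has $F(N_0)=1$. By (G2) and (G3), $\beta(N_0)=1$ if $\phi$ is unsatisfiable, and $\beta(N_0)\le1/3$ otherwise.

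In $Z_k$, give capacity $2$ to $sa_1$, $b_kt$ and all edges $a_ib_i$. Give capacity $1$ to the other edges. This network is balanced, with $\operatorname{ex}(s)=k+1$. Replace each edge $a_ib_i$ by $2N_0$.

If $\phi$ is unsatisfiable, Lemma 6(c) gives $\beta=k+1$. Otherwise, send $\beta(2N_0)\le2/3$ along $sa_1b_1a_2b_2\cdots a_kb_kt$, blocking every copy of $2N_0$. This shows that $\beta\le2/3$.

The gap exceeds $k$, and the network has $O(km_0)$ vertices. Taking $k$ to be a sufficiently large power of $m_0$ makes the gap exceed $n^{1-\varepsilon}$.

**Part 2.** Given a disjoint-paths instance $D$, give all edges of $Z_k$ capacity $1$ and replace each connector by $T(1,\frac1{2k})$. Commodity 1 has rate $k$ from $s$ to $t$. Commodity 2 has rate $\frac1{2k}$ from $a_1$ to $b_k$.

Suppose $D$ is a yes-instance, and reduce each valve to a path through its narrow edge. Consider a Nash flow of cost $B$.

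- If commodity 1 uses no edge of latency $B$, such an edge has load at most $\frac1{2k}$ and capacity at least $\frac1{2k}$. Hence $B\le1$.
- Otherwise, every direct path has an edge of load $B$. Each valve carries at most $\frac B{2k}$, so the paths using valves carry at most $B/2$ in total. Every other path is direct, and the direct paths are edge-disjoint. Each direct path thus carries at least $B/2$. This gives $kB/2\le k$, so $B\le2$.

Hence $W^*\le2$.

Now consider a subnetwork that connects both pairs and has no throttled valve. To connect commodity 2, it must contain every edge $a_ib_i$ and a path through every valve. It therefore has an $a_1$–$b_k$ path $P$ avoiding all narrow edges.

Let $i$ be the least index with $sa_i$ present, and $j$ the greatest index with $b_jt$ present. Since commodity 1 is connected, $i\le j$. Route commodity 2 along $P$. Route commodity 1 along $sa_i$, the part of $P$ from $a_i$ to $b_j$, and $b_jt$.

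The maximum latency is $k+\frac1{2k}$, and it is attained on every edge $a_lb_l$ with $i\le l\le j$. Every path of either commodity uses one of these edges. This is therefore a Nash flow of cost greater than $k$.

An approximation within $k/2$ thus returns a subnetwork with a throttled valve exactly when $D$ is a yes-instance. Since $n=O(k|V(D)|)$, taking $k$ to be a sufficiently large power of $|V(D)|$ completes the proof. ∎
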